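\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tO}{\tilde{O}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{Simpler Dynamic Range Mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic range mode data structure maintains a sequence of at most $N$ elements under insertions and deletions, and reports a most frequent value in any requested range. Sandlund and Xu (ICALP 2020) gave a deterministic solution with $\tO(N^{0.655994})$ worst-case time per operation and $\tO(N^{1.327997})$ space. We give a short proof of their theorem, with slightly smaller exponents. It uses no Min-Plus product, no sampling and no derandomization. Ordinary products of $0/1$ matrices count frequencies modulo several small numbers, and each query picks the modulus that suits it best.
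\end{abstract}

\section{Introduction}

A mode of a sequence is a value that occurs in it at least as often as any other. In the dynamic range mode problem, a sequence $a_1,a_2,\ldots$ of length at most $N$ changes by insertions and deletions, and we must find modes of contiguous subsequences on request. Combinatorial methods achieve $O(N^{2/3})$ time per operation~\cite{EHMS18}, and this exponent is optimal for them under the combinatorial $4$-Clique hypothesis~\cite{JX22}.

Sandlund and Xu~\cite{SX20} got below $2/3$ using fast matrix multiplication. Their proof passes through four nested data structures for Min-Plus products: for two matrices with small entries, for one matrix with small entries, for bounded differences, and for monotone rows. The third samples columns at random and needs a separate derandomization. Gu, Polak, Vassilevska Williams and Xu~\cite{GPVX21} treat monotone matrices more directly and obtain a better exponent. Their proof still covers the input by many shifted Min-Plus instances and builds a small-entry data structure for each. We show that the theorem can be proved without any of these layers.

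\subsection{Our Results}

Our data structure consists of the sequence, a log of recent updates, and a solution to the following static problem on an old copy of the sequence.

\begin{problem}[\textit{Max-Frequency-Query} problem]\label{prob:static}
Preprocess a fixed sequence of length at most $N$. A query consists of a range and a set $S$ of values. It asks for the largest frequency in that range of a value outside $S$.
\end{problem}

Solving this problem directly gives the following bounds.\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in $N$.}

\begin{theorem}\label{thm:main}
Dynamic range mode can be solved deterministically in $\tO(N^{0.655})$ worst-case time per query, insertion and deletion, using $\tO(N^{1.31})$ space.
\end{theorem}

This implies the main theorem of~\cite{SX20}, where the exponents are $0.655994$ and $1.327997$. Apart from textbook facts, we use only that the square matrix multiplication exponent is below $2.4$. The parameters are chosen for simplicity. Remark~\ref{rem:faster} shows that a small change gives $\tO(N^{0.65})$ time, which is also below the $O(N^{0.6524})$ stated in~\cite{GPVX21}.

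\subsection{Discussion of Technical Difficulty}

Suppose we aim for time $T$ per operation and rebuild every $T$ operations, so that a rebuild may cost $T^2$. Frequencies up to a threshold $\tau$ are easy to handle with $\tO(N\tau)$ preprocessing. A larger frequency belongs to one of at most $N/\tau$ frequent values. Checking all of these at every query requires $\tau\ge N/T$, which forces $T\ge N^{2/3}$. We therefore lower $\tau$ by a small factor $W$. There are now $TW$ frequent values, and a query can inspect only about a $1/W$ fraction of them.

A histogram of their frequencies in the query range would suffice, because the values of $S$ can be subtracted from it one at a time. Matrix multiplication gives such histograms cheaply, but only modulo a small number, so a low frequency may be mistaken for a high one. To catch these mistakes, we also tabulate the frequencies on a coarse grid. This table locates the answer up to an additive $W$, and it shows which values could be confused with the answer under a given modulus. We prepare $W$ moduli. Each value causes trouble for only $O(\log N)$ of them, so one modulus has only $\tO(T)$ troublesome values. The query finds that modulus and checks those values individually.

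\section{Related Work}

Krizanc, Morin and Smid~\cite{KMS05} introduced range mode queries, together with the method of precomputing on a grid and scanning the ends of the range. Chan et al.~\cite{CDLMW14} gave the first dynamic structures. El-Zein et al.~\cite{EHMS18} reached $O(N^{2/3})$ worst-case time in linear space. The idea of storing histograms of frequencies and erasing individual values from them appears in their work.

Vassilevska Williams and Xu~\cite{VX20} applied structured Min-Plus products to batch range mode, building on Bringmann et al.~\cite{BGSV19}, who also start from estimates on a coarse grid. Sandlund and Xu~\cite{SX20} extended this to the dynamic problem. We keep their outer plan: record consecutive occurrences to detect small frequencies, exclude recently modified values from a periodically rebuilt structure, and recover a mode from its frequency by binary search. We prove each of these steps in the form we need.

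Counting modulo a prime, and removing false matches with the help of a coarser approximation, is the idea behind the randomized monotone Min-Plus algorithm of Chi, Duan, Xie and Zhang~\cite{CDXZ22}. D\"urr~\cite{Durr23} applied that algorithm to batch range mode. Jin, Park, Saha and Xu~\cite{JPSX26} derandomized it, and di Gravina~\cite{dG26} refined their method for batch range mode. Our bad values are the analogue of the active segments of~\cite{JPSX26}. These algorithms recurse on the bits of the entries and select one modulus for a whole matrix of known targets. They do not handle an excluded set, which leaves the target unknown until the query arrives. Our contribution is to postpone the choice of modulus until then, when a simple count is enough to make it.

\section{Preliminaries}

We work on a word RAM with $\Theta(\log N)$-bit words. An \emph{element} is an entry of the sequence, and its \emph{value} fits in a word. For $0\le l\le r$, with $r$ at most the length of the sequence, the \emph{range} $(l,r]$ is $a_{l+1},\ldots,a_r$. The \emph{frequency} $f_v(l,r)$ is the number of elements of value $v$ in this range. A maximum over the empty set is $0$.

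\begin{problem}[Dynamic Range Mode]
Starting from the empty sequence, support inserting an element at a given index, deleting the element at a given index, and reporting a value $v$ that maximizes $f_v(l,r)$ for a given nonempty range $(l,r]$. The length never exceeds a given bound $N$.
\end{problem}

For a fixed sequence, we always store the sorted list of occurrences of each value. Any single $f_v(l,r)$ can then be found by binary search in $\tO(1)$ time. We use three standard facts, in which all algorithms are deterministic.

\begin{fact}[\cite{Bentley80}]\label{fact:range}
A set of at most $N$ points in the plane can be preprocessed in $\tO(N)$ time so that the points in any axis-parallel rectangle can be counted in $\tO(1)$ time.
\end{fact}

\begin{fact}[\cite{CW90}]\label{fact:mm}
The integer product of two $d\times d$ matrices with entries in $\{0,1\}$ can be computed in $O(d^{2.4})$ time.
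\end{fact}

\begin{fact}[Chebyshev's bound]\label{fact:primes}
The first $W$ primes are $O(W\log W)$, so a sieve finds them in $\tO(W)$ time.
\end{fact}

Finally, we fix the parameters
\[
T=\lceil N^{0.655}\rceil,\qquad W=\lceil N^{0.035}\rceil,\qquad
\tau=\Big\lceil \frac{N}{TW}\Big\rceil=\Theta(N^{0.31}),
\]
and note that $N\tau=O(T^2)$.

\section{Main Algorithm}

We first solve Problem~\ref{prob:static} with $\tO(T^2)$ preprocessing time and $\tO(T)$ query time. In both lemmas below, the sequence is fixed and a query is a triple $(l,r,S)$ with $|S|=O(T)$. The first lemma deals with small frequencies.

\begin{lemma}\label{lem:small}
After $\tO(T^2)$ preprocessing time, we can compute $\min\{\tau,\ \max_{v\notin S}f_v(l,r)\}$ in $\tO(T)$ time per query.
\end{lemma}

\begin{proof}
A \emph{$t$-run} consists of $t$ successive entries in the occurrence list of one value. Each element starts at most one $t$-run. For every $1\le t\le\tau$, store the $t$-runs as points (first index, last index) using Fact~\ref{fact:range}. This takes $\tO(N\tau)=\tO(T^2)$ time.

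One rectangle query gives the number of $t$-runs inside $(l,r]$, which equals
\[
\sum_v\max\{0,\ f_v(l,r)-t+1\}.
\]
Subtract the terms with $v\in S$, in $\tO(T)$ time. The result is positive exactly when some $v\notin S$ has $f_v(l,r)\ge t$. Binary search on $t$ finishes the query.
\end{proof}

Call a value \emph{frequent} if it occurs at least $\tau$ times in the whole sequence. The set $F$ of frequent values has size at most $N/\tau\le TW$. The next lemma handles these values, and it replaces all four Min-Plus data structures of~\cite{SX20}.

\begin{lemma}\label{lem:large}
After $\tO(T^2)$ preprocessing time, we can compute $\max_{v\in F\setminus S}f_v(l,r)$ in $\tO(T)$ time per query.
\end{lemma}

\begin{proof}
Below, $x$ and $y$ lie between $0$ and the length of the sequence.

\head{Preprocessing Step 1: Tabulate Estimates}
Cut the sequence into blocks of length $TW$, the last of which may be shorter or empty. For each block, list its \emph{heavy} values, those that occur in it more than $W$ times. A block has at most $T$ heavy values.

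For every two multiples $x\le y$ of $TW$, sort $F$ by $f_v(x,y)$. Store the result as a list of groups of equal frequency, together with the group sizes. These frequencies sum to at most $N$, so each list has $O(\sqrt N)$ groups. This step takes $\tO(\tau^2\cdot TW)=\tO(N\tau)=\tO(T^2)$ time.

\head{Preprocessing Step 2: Count Residues}
For each $p$ among the first $W$ primes, form a $0/1$ matrix $X_p$. It has a column for each $v\in F$, and a row $(x,\alpha)$ for each multiple $x$ of $T$ and each residue $\alpha$ modulo $pW$. The entry is $1$ exactly when $f_v(0,x)\equiv\alpha\pmod{pW}$. Compute and store $X_pX_p^{\top}$. Since $f_v(x,y)=f_v(0,y)-f_v(0,x)$, for multiples $x\le y$ of $T$ and every residue $\beta$ we have
\begin{equation}\label{eq:hist}
\big|\{v\in F: f_v(x,y)\equiv\beta \pmod{pW}\}\big|
=\sum_{\alpha}\big(X_pX_p^{\top}\big)_{(x,\alpha),(y,\alpha+\beta)}.
\end{equation}

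By Fact~\ref{fact:primes}, each $X_p$ has at most $d$ rows, for some $d=\tO(NW^2/T)=\tO(N^{0.415})$. Splitting its columns into sets of size $d$ turns the product into $O(TW/d)$ square products. By Fact~\ref{fact:mm}, all $W$ primes together take time
\[
\tO(W\cdot TW\cdot d^{1.4})=\tO(N^{0.035+0.69+0.581})=\tO(N^{1.306})\le\tO(T^2).
\]

\head{Handling Queries}
Round $l,r$ down to multiples $l_1,r_1$ of $T$, and also down to multiples $l_2,r_2$ of $TW$. Write $f_v=f_v(l,r)$, and call $e_v=f_v(l_2,r_2)$ the \emph{estimate} of $v$. We will set aside $\tO(T)$ frequent values to be checked individually. The frequent values not yet set aside are called \emph{remaining}.

\begin{enumerate}
\item \emph{Remove the values affected by rounding.} Set aside every frequent value that belongs to $S$, or occurs in $(l_1,l]$ or $(r_1,r]$, or is heavy in a block starting at index $l_2+1$ or $r_2+1$. These are $O(T)$ values, found in $\tO(T)$ time. Every remaining $v$ satisfies
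\begin{equation}\label{eq:close}
f_v=f_v(l_1,r_1)\qquad\text{and}\qquad
|f_v-e_v|=|f_v(r_2,r)-f_v(l_2,l)|\le W.
\end{equation}
If no value remains, go to step 4. Otherwise, walk down the list for $(l_2,r_2)$, skipping $O(T)$ values, to find a remaining value $u$ of largest estimate. Let $I$ be the set of integers in $[e_u-W,\,e_u+W]$.

\item \emph{Choose a modulus.} Call $v\in F$ \emph{bad for $p$} if $e_u-e_v$ is at distance at most $2W$ from a nonzero multiple of $pW$. For a fixed $v$, at most five numbers $qW$ with integer $q\neq0$ are this close to $e_u-e_v$. Each such $q$ has $|q|\le N+2$, and hence $O(\log N)$ prime divisors. So $v$ is bad for $O(\log N)$ primes. By averaging, one of our $W$ primes has only $O(|F|\log N/W)=\tO(T)$ bad values.

Whether $v$ is bad for $p$ depends only on its group in the list for $(l_2,r_2)$, and can be tested in constant time. The group sizes therefore give the number of bad values for every prime in $O(W\sqrt N)=O(T)$ total time. Take the prime $p$ with the fewest, and set its bad values aside too. Now, for every remaining $v$ and every $t\in I$,
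\begin{equation}\label{eq:exact}
f_v\equiv t\pmod{pW}\quad\Longleftrightarrow\quad f_v=t.
\end{equation}
Indeed, $t-f_v$ is within $2W$ of $e_u-e_v$ by~\eqref{eq:close}, so it is not a nonzero multiple of $pW$.

\item \emph{Correct the histogram.} For every residue $\beta$ modulo $pW$, let $h[\beta]$ be the count~\eqref{eq:hist} with $(x,y)=(l_1,r_1)$. This takes $O((pW)^2)=\tO(N^{0.14})$ time. For each value $v$ set aside, decrement $h[f_v(l_1,r_1)\bmod pW]$ once. By~\eqref{eq:close} and~\eqref{eq:exact}, for each $t\in I$ the entry $h[t\bmod pW]$ is now the number of remaining values with $f_v=t$.

\item \emph{Answer.} The candidates are the numbers $f_v$ for the values $v\notin S$ that were set aside and, if step 3 was run, the numbers $t\in I$ with $h[t\bmod pW]>0$. Return the largest candidate.
\end{enumerate}

Each step takes $\tO(T)$ time, and every candidate is the frequency of a value in $F\setminus S$. It remains to show that if $v^*$ maximizes $f_v$ over $F\setminus S$, then $f_{v^*}$ is a candidate. This is clear if $v^*$ was set aside. Otherwise, \eqref{eq:close} applies to both $u$ and $v^*$, and
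\[
e_u-W\le f_u\le f_{v^*}\le e_{v^*}+W\le e_u+W .
\]
Thus $f_{v^*}\in I$, and $v^*$ itself makes $h[f_{v^*}\bmod pW]$ positive.
\end{proof}

The larger of the two answers from Lemmas~\ref{lem:small} and~\ref{lem:large} solves Problem~\ref{prob:static}. Neither exceeds the true answer. The first equals it when it is at most $\tau$, and otherwise it is attained by a frequent value, so the second equals it. We now make this solution dynamic.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the current sequence in a balanced tree with subtree sizes, which supports access, insertion and deletion by index in $O(\log N)$ worst-case time. Log the type, index and value of each update.

\head{Rebuilding in the Background}
We use global rebuilding~\cite{Overmars83}. Divide the operations into phases $1,2,\ldots$ of $T$ operations each. Let \emph{snapshot $k$} be the sequence at the start of phase $k$, and let snapshot $0$ be empty. A second balanced tree holds snapshot $k-1$ when phase $k$ starts. During phase $k$, we apply the updates of phase $k-1$ to this tree, write the resulting snapshot $k$ into an array, and preprocess it for Problem~\ref{prob:static}. This is $\tO(T^2)$ work, and we perform $\tO(T)$ steps of it with each operation.

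Queries in phase $k$ use the finished structure for snapshot $k-1$ and the at most $2T$ updates logged since that snapshot. The empty snapshot needs no structure, since all its frequencies are $0$.

\head{Finding the Frequency of the Mode}
Let $\mu(l,r)$ be the largest frequency in the range $(l,r]$ of the current sequence. To compute it, let $S$ be the set of values in the updates logged since the snapshot. Set $(l',r')=(l,r)$, and $\delta_v=0$ for $v\in S$. Go through these updates from newest to oldest. For an insertion of $v$ at index $i$, first add $1$ to $\delta_v$ if $l'<i\le r'$, and then subtract $1$ from each of $l',r'$ that is at least $i$. For a deletion, do the same with both signs reversed.

Each step moves the range back across one update. The range keeps the same elements, except possibly the updated one, and $\delta_v$ records that exception. At the end, with $f$ denoting frequency in the snapshot, the current frequency of $v$ in $(l,r]$ is $f_v(l',r')+\delta_v$ if $v\in S$, and $f_v(l',r')$ otherwise. Hence
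\[
\mu(l,r)=\max\Big\{\max_{v\in S}\big(f_v(l',r')+\delta_v\big),\ \max_{v\notin S}f_v(l',r')\Big\}.
\]
We evaluate the first term directly, and the second is one query to Problem~\ref{prob:static}. As $|S|\le2T$, this takes $\tO(T)$ time.

\head{Finding the Mode}
The function $\mu(l,x)$ is nondecreasing in $x$, and $\mu(l,l)=0<\mu(l,r)$. Binary search finds the least $x$ with $\mu(l,x)=\mu(l,r)$ using $O(\log N)$ evaluations. Appending $a_x$ to $(l,x-1]$ raises the largest frequency to $\mu(l,r)$, so the value of $a_x$ is a mode of $(l,r]$.

\head{Time and Space Complexity}
Every step is deterministic, and every operation takes $\tO(T)=\tO(N^{0.655})$ time in the worst case. We store two trees, the log of two phases, and two static structures, one finished and one under construction. Each new static structure reuses the memory of the one just retired, and its space is bounded by its construction time. The total space is $\tO(T^2)=\tO(N^{1.31})$.
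\end{proof}

\begin{remark}\label{rem:faster}
Although Theorem~\ref{thm:main} does not need it, one more dynamic component gives $\tO(N^{0.65})$ time and $\tO(N^{1.325})$ space. Rounding up, take $T=N^{0.65}$, $W=N^{0.0375}$ and $\tau=N^{0.325}$, and use only the first $N^{0.025}$ primes. In Lemma~\ref{lem:large} we then have $|F|\le N^{0.675}$ and $d=\tO(N^{0.4125})$. Its two preprocessing steps cost $\tO(N^{0.625+0.675})$ and $\tO(N^{0.025+0.675+0.5775})$, both within $\tO(T^2)$, and the best prime has $\tO(N^{0.675-0.025})=\tO(T)$ bad values.

Lemma~\ref{lem:small} is now too slow to rebuild. Instead, as in~\cite{SX20}, keep the $t$-runs of the current sequence in a balanced tree for each $t\le\tau$. Order the runs by first element, and let each node store the earliest last element in its subtree. Elements are held by pointer and compared by current index. Such a tree tests in $\tO(1)$ time whether a range contains a $t$-run. An update creates or destroys $O(t)$ of the $t$-runs, so the trees take $\tO(\tau^2)=\tO(T)$ time per update and $O(N\tau)$ space. They give $\min\{\tau,\mu(l,r)\}$. If $\mu(l,r)\ge\tau$, then a mode lies in $S$ or is frequent in the snapshot, and its frequency is found as before.
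\end{remark}

\end{document}
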